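\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\title[Conservation of the Bosonic Fock Norm]{A Short Proof of the Conservation of the
Bosonic Fock Norm for Causal Variational Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Pert}{\mathscr{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Lf}{\mathfrak{L}}
\newcommand{\h}{\mathfrak{h}}
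\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\jv}{\mathfrak{v}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\tin}{t_{\mathrm{in}}}
\newcommand{\tout}{t_{\mathrm{out}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Finster and Kamran that a scattering process for a
causal variational principle induces a linear, norm-preserving time evolution on the tensor
product of a bosonic Fock space with its dual. The inner solution which makes the nonlinear
surface layer integral conserved is obtained, to all orders at once, by one integration in time.
The tensor product is described by the symmetric algebra of the linearized solutions, where
both the time evolution and the Fock norm are given by exponentials. Neither wave equations
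nor field operators are needed. The conservation law at intermediate times and the symmetry of
the Hamiltonian of the holomorphic approximation follow in a few lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{secintro}
The aim of this paper is to give an elementary proof of the result of Finster and
Kamran~\cite{FK} which connects causal variational principles to bosonic Fock spaces.
In a {\em causal variational principle}~\cite{continuum} one studies critical points of the action
\beq \label{action}
\mathcal{S}(\rho) = \int_\F d\rho(x) \int_\F d\rho(y)\: \L(x,y) \:,
\eeq
where~$\rho$ is a measure of prescribed volume on a manifold~$\F$.
The linearized solutions around a vacuum measure form a real vector space~$\Gamma$.
It carries a scalar product~$(.,.)$ given by a {\em surface layer integral}, a double integral
over a region of spacetime and its complement~\cite{noether, osi}.
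After choosing a complex structure, every~$w \in \Gamma$ has a holomorphic part~$z$, and~$z$
determines a coherent state~$\Upsilon(z)$ in a {\em bosonic Fock space}~$\Fock$.

A scattering process takes an incoming solution~$w$ to an outgoing solution~$P(w)$. In general,
the map~$P$ is neither linear nor holomorphic, and it changes the norm. The main theorem
of~\cite{FK} (Theorem~7.11, with the operator of Theorem~7.10) states that there is nevertheless
a linear operator~$\Lf$ on~$\Fock^* \otimes \Fock$ with
\beq \label{Lintro}
\Lf \big( \la \Upsilon(z)| \otimes |\Upsilon(z) \ra \big)
= e^{m(w)}\; \la \Upsilon(P_\hol(w))| \otimes |\Upsilon(P_\hol(w)) \ra \:,
\eeq
and that this operator preserves the {\em Fock norm}, meaning the functional
\[ \tr \big( \la \Phi| \otimes |\Psi \ra \big) := \la \Phi | \Psi \ra_\Fock \:. \]
Here~$P_\hol(w)$ is the holomorphic part of~$P(w)$. The exponent~$m(w)$ has a geometric origin.
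Up to a constant, it is the flux of an {\em inner solution}, an infinitesimal reparametrization
of spacetime which is chosen such that a nonlinear surface layer integral is conserved.

In the original proof, the inner solution is built by induction on the order of perturbation
theory, solving at each step a wave equation for an auxiliary Lorentzian
metric~\cite[Proposition~3.7 and Theorem~4.3]{FK}. The operator~$\Lf$ is then assembled from
creation and annihilation operators, first for holomorphic maps and then with a Wick ordering
which mixes bra and ket~\cite[Section~7]{FK}. The nonlinear surface layer integral has since
become a standard tool~\cite{fermionic, intro}, and a Fock space dynamics has been derived from
different assumptions in~\cite{mix}, but we know of no other proof of the above theorem.

Our proof rests on two observations. First, the equation for the inner solution can be solved
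by a vector field pointing in the time direction, and for such a field it is solved by a single
integration. Second, the bra and the ket should not be treated separately. Together they form the
exponential~$e^w$ in the symmetric algebra of the complexification of~$\Gamma$, and a linear map
on this algebra is the same thing as a formal power series in~$w$. Thus~\eqref{Lintro} can serve
as the definition of~$\Lf$, and the theorem comes down to the three formulas
\[ \Lf\, e^w = e^{m(w)+P(w)} \:, \qquad \tr e^w = e^{\frac{1}{2} (w,w)} \:, \qquad
m(w) + \tfrac{1}{2} \big(P(w),P(w) \big) = \tfrac{1}{2} (w,w) \:. \]
As a by-product, $\Lf$ is a well-defined operator on a dense domain, whether or not the
perturbation series converges.

Section~\ref{secprelim} fixes the setting. Inner solutions are constructed in
Section~\ref{secinner}, and their flux in a scattering process is computed in
Section~\ref{secscatter}. Section~\ref{secfock} contains the main result (Theorem~\ref{thmmain}).
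The remaining parts are not needed for its proof. Section~\ref{secholo} treats intermediate times
and the Hamiltonian of the holomorphic approximation, recovering~\cite[Theorems~8.2 and~8.3]{FK}.
Appendix~\ref{appexact} gives the conservation law without assuming that the inner solutions
are small.

Two comments are in order. The first concerns the hypotheses. We work with the same idealizations
as~\cite{FK}: perturbation series are formal, the system is linear before and after the
interaction, and inner solutions are kept to first order. No result of~\cite{FK} is used.
Two scalar products appear in~\cite{FK}; we use the one which enters the proof given there, and
we treat the other at the end of Section~\ref{secfock}.
The second comment concerns the sources of the ideas. The theorem, the nonlinear surface layer
integral and its compensation by inner solutions are due to~\cite{FK}, as is the short computation
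in Lemma~\ref{lemmainner}~(iii). The use of antisymmetry in~\eqref{balance} goes back
to~\cite{noether}. Solving a divergence equation along one coordinate is classical; in the static
setting, inner solutions are obtained from partitions of unity in~\cite{pmt, elliptic}.
The linearization of nonlinear dynamics on tensor powers is due to Carleman~\cite{carleman}, and
its formulation with coherent states to Kowalski (see~\cite{kowalski}). The description of formal
maps by linear maps on symmetric algebras~\cite[Section~4.1]{kontsevich} and the exponential law
for Fock spaces~\cite{DG} are standard. Our contribution is to combine these tools so that the
constructions listed above can be omitted.

\section{Preliminaries} \label{secprelim}
\subsection{Causal Variational Principles and Jets}
Let~$\F$ be a smooth manifold and let~$\L : \F \times \F \rightarrow \R^+_0$ be symmetric.
The vacuum is a critical measure~$\rho$ of~\eqref{action}, whose support~$M$ is called spacetime.
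The Euler-Lagrange (EL) equations~\cite{jet} say that, for a constant~$\s>0$,
\beq \label{EL}
\int_M \L(x,y)\: d\rho(y) = \s \qquad \text{for all~$x \in M$} \:,
\eeq
and that the derivatives of the left side in the directions used for testing vanish on~$M$.
As in~\cite{FK}, we assume that~$M \simeq \R \times N$ is a submanifold of~$\F$, with
points~$x=(t,\x)$, and that
\[ d\rho = h(t,\x)\: dt\: d\x \]
with a smooth function~$h>0$ and a smooth volume measure~$d\x$ on~$N$.
We set~$N^t = \{t\} \times N$ and~$\Omega^t = (-\infty,t] \times N$.
A subset of~$M$ is {\em spatially compact} if it meets every strip~$[t_0,t_1] \times N$ in a
compact set.

A {\em jet}~$\jv=(b,v)$ consists of a function~$b$ on~$M$ and a vector field~$v$ on~$\F$
along~$M$. All our jets are smooth and have spatially compact support. We
write~$\nabla_\jv = b + D_v$ and identify~$v$ with~$(0,v)$. An index~$1$ or~$2$ indicates the
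argument of~$\L$ on which a derivative acts. Higher derivatives are taken in fixed charts and
do not act on the jets.

We keep the standing regularity conventions of~\cite{FK}. The Lagrangian has finite range, and
its jet derivatives occurring below exist. Their integrals converge absolutely, may be
differentiated and integrated by parts, and the densities defined in~\eqref{gammadef} are smooth
with spatially compact support. All of this is automatic if~$\L$ is smooth and vanishes near
every pair of points of~$M$ whose distance, in a complete product metric, exceeds a fixed constant.

\subsection{Surface Layer Integrals}
The {\em surface layer integral} and the {\em density} of an antisymmetric kernel~$A$
on~$M \times M$ are
\beq \label{gammadef}
\gamma^\Omega[A] = \int_\Omega d\rho(x) \int_{M \setminus \Omega} d\rho(y)\: A(x,y) \:,
\qquad g_A(x) = \int_M A(x,y)\: d\rho(y) \:.
\eeq
We abbreviate~$\gamma^{\Omega^t}$ by~$\gamma^t$. For compact~$\Omega$ and for~$s<t$,
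\beq \label{balance}
\gamma^\Omega[A] = \int_\Omega g_A\: d\rho \:, \qquad
\gamma^t[A] - \gamma^s[A] = \int_{\Omega^t \setminus \Omega^s} g_A\: d\rho \:.
\eeq
Indeed, the integral of~$A$ over~$\Omega \times \Omega$ vanishes by antisymmetry, which gives the
first formula. With~$V = \Omega^t \setminus \Omega^s$, the left side of the second formula is the
integral over~$V \times (M \setminus \Omega^t)$ minus the integral over~$\Omega^s \times V$.
By antisymmetry, this is the integral over~$V \times (M \setminus V)$, and hence
over~$V \times M$.

A jet~$\jv=(b,v)$ describes the measure~$\tilde{\rho} = F_*(f \rho)$, where~$f=1+b$
and~$F(x)=x+v(x)$ in the charts. We introduce the kernels
\[ A_\jv(x,y) = f(x)\, \L\big(F(x),y\big) - \L\big(x,F(y)\big)\, f(y) \:, \qquad
B_\jv = \big( \nabla_{1,\jv} - \nabla_{2,\jv} \big) \L \:. \]
Then~$\gamma^\Omega[A_\jv]$ is the {\em nonlinear surface layer integral} of~\cite{FK},
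and~$\gamma^\Omega[B_\jv]$ is its linearization. The {\em surface layer inner product} is
\[ (u,v)^t = \gamma^t \big[ \big( D_{1,u} D_{1,v} - D_{2,u} D_{2,v} \big) \L \big] \:. \]
For a jet without scalar component, Taylor expansion gives
\beq \label{taylor}
\gamma^t[A_v] = \gamma^t[B_v] + \tfrac{1}{2}\, (v,v)^t + O(v^3) \:.
\eeq

\subsection{Formal Power Series}
A {\em power series} on a real vector space~$\Gamma$ with values in a vector space~$E$ is a
formal sum
\[ Q(w) = \sum_{p=0}^\infty Q^{(p)}(w, \ldots, w) \]
with symmetric real-multilinear maps~$Q^{(p)} : \Gamma^p \rightarrow E$. These maps are determined
by their values on the diagonal. No continuity or convergence is assumed, and identities between
power series are meant order by order. A series without constant term can be substituted into
another series, because each order of the result is a finite sum. In particular, if~$\jv$ is
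such a series, then~$A_\jv$ is defined by Taylor expansion.

\section{Inner Solutions} \label{secinner}
An {\em inner solution} is a jet~$\n=(\dv n, n)$, where~$n$ is tangent to~$M$ and the divergence
is taken with respect to~$\rho$. Denoting the time component of~$n$ by~$n^0$, its {\em flux} is
\[ \mu(\n, N^t) = \int_N (h n^0)(t,\x)\: d\x \:. \]

\begin{Lemma} \label{lemmainner}
Inner solutions have the following properties.
\begin{itemize}[leftmargin=2.5em]
\item[{\rm{(i)}}] For every~$t_0$ and every smooth function~$a$ with spatially compact support,
there is an inner solution with~$\dv n = a$ and~$n|_{N^{t_0}}=0$.
\item[{\rm{(ii)}}] For every~$r \in C^\infty(\R,\R)$ there is an inner solution
with~$\mu(\n,N^t)=r(t)$. It is divergence-free if~$r$ is constant, and it has compact support
if~$r$ does.
\item[{\rm{(iii)}}] The kernel~$B_\n$ of any inner solution has the density~$\s \dv n$,
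and~$\gamma^t[B_\n] = \s\, \mu(\n,N^t)$.
\end{itemize}
The solutions in {\rm{(i)}} and {\rm{(ii)}} depend linearly on~$a$ and~$r$.
\end{Lemma}
\begin{proof} The field~$n = n^0\, \partial_t$ has the divergence~$h^{-1} \partial_t (h n^0)$.
For~(i) and~(ii) we may therefore take
\[ (h n^0)(t,\x) = \int_{t_0}^t (a h)(s,\x)\: ds \qquad \text{and} \qquad
(h n^0)(t,\x) = r(t)\, \varphi(\x) \:, \]
respectively, where~$\varphi \in C^\infty_0(N)$ has integral one. Both fields have spatially
compact support.

For~(iii), note that~$\nabla_\n \phi = \dv(\phi\, n)$. Thus the $y$-integral
of~$\nabla_{2,\n} \L$ vanishes, and by~\eqref{EL} that of~$\nabla_{1,\n} \L$ is~$\s \dv n$.
The divergence theorem, the symmetry of~$\L$ and~\eqref{EL} give
\[ \gamma^t[B_\n] = \int_N d\x\; (h n^0)(t,\x) \bigg( \int_{M \setminus \Omega^t}
+ \int_{\Omega^t} \bigg) \L\big((t,\x),y\big)\: d\rho(y) = \s\, \mu(\n,N^t) \:. \qedhere \]
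\end{proof}

The lemma also yields the normalization of linearized solutions used in~\cite{FK}.
For a linearized solution~$\jv=(b,v)$, the $y$-integrals
of~$(\nabla_{1,\jv}+\nabla_{2,\jv}) \L$ and of~$\nabla_{1,\jv} \L$ both equal~$\s b$, by the
linearized field equations and the EL equations, respectively. Hence~$B_\jv$ has the
density~$\s b$. Using~(i), and~(ii) with constant~$r$, we choose an inner solution
with~$\dv n=b$ and~$\s\, \mu(\n,N^{t_0}) = \gamma^{t_0}[B_\jv]$. Then~$w=\jv-\n$ has no scalar
component, and~(iii) and~\eqref{balance} show that
\beq \label{oneform}
\gamma^t[B_w] = 0 \qquad \text{for all~$t$} \:.
\eeq
From now on, $\Gamma$ may be any real vector space of jets without scalar component which
satisfy~\eqref{oneform}. This includes the space~$\Gamma^{\mathrm{lin}}_{\mathrm{sc}}$
of~\cite{FK}.

\section{The Conservation Law for a Scattering Process} \label{secscatter}
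As in~\cite[Section~6.3]{FK}, we assume that~$(.,.) := (.,.)^t$ is a time-independent scalar
product on~$\Gamma$, null vectors having been divided out. (If the incoming and outgoing scalar
products differ, the proof of Theorem~\ref{thmmain} is unchanged, provided that each Fock space
is formed with its own scalar product.)

\begin{Def} \label{defscatter}
A {\bf{scattering system}} consists of times~$\tin<\tout$, a jet-valued power series~$\Pert$
on~$\Gamma$ without constant term, and a $\Gamma$-valued power series~$P(w)=w+O(w^2)$, with the
following properties:
\begin{itemize}[leftmargin=2.5em]
\item[{\rm{(a)}}] Within the range of the Lagrangian around~$N^t$, the jet~$\Pert(w)$ equals~$w$
if~$t \leq \tin$, and it equals~$P(w)$ if~$t \geq \tout$.
\item[{\rm{(b)}}] At these times the system is linear, meaning that the remainder
in~\eqref{taylor} does not contribute.
\end{itemize}
\end{Def} \noindent
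This is the setting of~\cite[Sections~6.1 and~6.2]{FK}, where~$\Pert$ is the retarded perturbation
expansion of~\cite{perturb}. It is only a normalization that the outgoing solution lies
in~$\Gamma$. If it is~$P(w)+\n_0$ with an inner solution~$\n_0$, one cuts off the vector
field~$n_0$ in the past and subtracts the resulting inner solution from~$\Pert(w)$.

In the {\em approximation of small inner solutions}~\cite[Definition~5.1]{FK}, an inner solution
enters only through its linear contribution in the vacuum. The nonlinear surface layer integral
of~$\Pert(w)+\n$ is thus formed with the kernel~$A_{\Pert(w)} + B_\n$. We call a power series of
inner solutions~$\n(w)$ {\em conserving} if
\[ \gamma^\Omega \big[ A_{\Pert(w)} + B_{\n(w)} \big] = 0 \quad \text{for all compact~$\Omega$}
\qquad \text{and} \qquad \mu \big( \n(w), N^{\tin} \big) = 0 \:. \]
These are the conditions imposed on the inner solution~$\mathfrak{N}(w)$ in~\cite{FK}.

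\begin{Prp} \label{prpflux}
Every scattering system has a conserving inner solution. The flux of any conserving inner
solution vanishes for~$t \leq \tin$, and for~$t \geq \tout$ it is given by
\beq \label{flux}
\s\, \mu \big( \n(w), N^t \big) = \tfrac{1}{2}\, (w,w) - \tfrac{1}{2}\, \big( P(w), P(w) \big) \:.
\eeq
\end{Prp}
\begin{proof} Let~$g$ be the density of~$A_{\Pert(w)}$. By~\eqref{balance} and
Lemma~\ref{lemmainner}~(iii), the first condition on~$\n$ is equivalent to~$g + \s \dv n = 0$.
By Lemma~\ref{lemmainner}~(i), both conditions are satisfied by
\beq \label{nexplicit}
n = -\frac{1}{\s h} \bigg( \int_{\tin}^t (g h)(s,\x)\: ds \bigg)\, \partial_t \:.
\eeq
For any conserving inner solution, the kernel~$A_{\Pert(w)} + B_\n$ has density zero. Hence,
again by~\eqref{balance} and Lemma~\ref{lemmainner}~(iii),
\[ \gamma^t[A_{\Pert(w)}] + \s\, \mu(\n,N^t) \qquad \text{is independent of~$t$} \:. \]
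By~\eqref{taylor}, \eqref{oneform} and Definition~\ref{defscatter}, the first summand
is~$\frac{1}{2}(w,w)$ for~$t \leq \tin$ and~$\frac{1}{2}(P(w),P(w))$ for~$t \geq \tout$.
The second summand vanishes at~$\tin$.
\end{proof}

\section{Linear Dynamics on the Symmetric Algebra} \label{secfock}
\subsection{Bra and Ket as One Exponential}
Let~$\h^\R$ be the completion of~$\Gamma$, and let~$J$ be any orthogonal complex structure
on~$\h^\R$, for example the one obtained from the symplectic form in~\cite[Section~6.3]{FK}.
The complexification splits as~$\h^\R \otimes \C = \bar{\h} \oplus \h$, where~$\h$ is the
eigenspace of~$J$ for the eigenvalue~$i$. We endow~$\h$ with the sesquilinear extension
of~$(.,.)$. Since~$(w,Jw)=0$, every~$w \in \h^\R$ can be written as
\beq \label{wz}
w = \bar{z} + z \qquad \text{with} \qquad z = w_\hol := \tfrac{1}{2} (w - iJw) \in \h \:,
\qquad \|z\|^2 = \tfrac{1}{2}\, (w,w) \:.
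\eeq
The Fock space~$\Fock$ is the Hilbert sum of the spaces of symmetric tensors
in~$\h^{\otimes p}$, and the coherent states are
\[ \Upsilon(z) = \sum_{p=0}^\infty \frac{z^{\otimes p}}{\sqrt{p!}} \:, \qquad
\la \Upsilon(z) | \Upsilon(z) \ra_\Fock = \sum_{p=0}^\infty \frac{\|z\|^{2p}}{p!}
= e^{\|z\|^2} \:. \]

We denote the complex symmetric algebra (of finite sums) by~$S$. It has the
property~$S(\bar{\h} \oplus \h) = S(\bar{\h}) \otimes S(\h)$. Identifying symmetric powers with
symmetric tensors, we embed this algebra in~$\Fock^* \otimes \Fock$ by
\[ \bar{\zeta}^{\,q}\, z^p \;\longmapsto\; \sqrt{q!\,p!}\;
\la \zeta^{\otimes q} | \otimes | z^{\otimes p} \ra \qquad (\zeta, z \in \h) \:. \]
Our domain is the subalgebra
\[ \D := S(\Gamma \otimes \C) \;\subset\; \Fock^* \otimes \Fock \:. \]
It is dense because~$\Gamma$ is dense in~$\h^\R$. If~$J\Gamma=\Gamma$, it is spanned by
all~$\la \Phi| \otimes |\Psi \ra$ with finite-particle vectors~$\Phi$, $\Psi$ built from the
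holomorphic parts of~$\Gamma$. The embedding takes~$z^p/p!$ to the $p$-th term of~$\Upsilon(z)$.
Therefore, the $\D$-valued power series~$e^w = \sum_p w^p/p!$ satisfies
\beq \label{exp}
e^w = e^{\bar{z}}\, e^z = \la \Upsilon(z)| \otimes |\Upsilon(z) \ra \qquad \text{and} \qquad
\tr e^w = e^{\|z\|^2} = e^{\frac{1}{2} (w,w)} \:.
\eeq
Linear maps are applied to this series term by term.

\begin{Lemma} \label{lemmauniv}
For every power series~$Q$ on~$\Gamma$ with values in a complex vector space~$E$, there is
exactly one linear map~$T : \D \rightarrow E$ with~$T e^w = Q(w)$.
\end{Lemma}
\begin{proof} To order~$p$, the equation reads~$T(w^p) = p!\, Q^{(p)}(w,\ldots,w)$. As symmetric
multilinear maps are determined on the diagonal, this is equivalent to
\[ T(w_1 \cdots w_p) = p!\: Q^{(p)}(w_1, \ldots, w_p) \qquad
\text{for all~$w_1, \ldots, w_p \in \Gamma$} \:. \]
By the universal property of the symmetric power, this formula defines a unique complex-linear
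map on~$S^p(\Gamma \otimes \C)$.
\end{proof}

\subsection{Conservation of the Fock Norm}
\begin{Thm} \label{thmmain}
Consider a scattering system. Let~$\n(w)$ be any conserving inner solution, for
instance~\eqref{nexplicit}, and set~$m(w) = \s\, \mu(\n(w), N^{\tout})$. Then there is a unique
linear operator~$\Lf : \D \rightarrow \D$ satisfying~\eqref{Lintro}, and
\[ \tr (\Lf\, \xi) = \tr \xi \qquad \text{for all~$\xi \in \D$} \:. \]
In particular, for every~$w \in \Gamma$ and~$z=w_\hol$,
\beq \label{main}
\tr \Big( \Lf \big( \la \Upsilon(z)| \otimes |\Upsilon(z) \ra \big) \Big)
= \la \Upsilon(z) | \Upsilon(z) \ra_\Fock \:,
\eeq
where the series on the left converges absolutely when summed order by order.
\end{Thm}
\begin{proof} By~\eqref{exp}, the equation~\eqref{Lintro} reads~$\Lf\, e^w = e^{m(w)}\, e^{P(w)}$.
Since~$m$ and~$P$ have no constant term, the right side is a power series with values in~$\D$.
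Thus~$\Lf$ exists and is unique by Lemma~\ref{lemmauniv}. From~\eqref{exp} and~\eqref{flux},
\beq \label{oneline}
\tr \Lf\, e^w = e^{m(w) + \frac{1}{2} (P(w),P(w))} = e^{\frac{1}{2} (w,w)} = \tr e^w \:.
\eeq
The uniqueness statement in Lemma~\ref{lemmauniv} gives~$\tr \circ\, \Lf = \tr$.
Finally, \eqref{oneline} shows that the series in~\eqref{main} is the exponential series
of~$\|z\|^2$.
\end{proof}

By uniqueness, $\Lf$ is the operator considered in~\cite[Theorem~7.10]{FK}. Its expression in
field operators can be read off as well. The annihilation operators~$a$ and~$\bar{a}$ on the ket
and the bra have~$e^w$ as an eigenvector, with eigenvalues~$z$ and~$\bar{z}$. The creation
operators are the multiplications by elements of~$\h$ and~$\bar{\h}$. Hence a Wick ordered
expression acts on~$e^w$ by multiplication with its symbol. Regarding~$m$ and~$R=P_\hol-z$ as
series in~$(\bar{z},z)$, and using that~$\Lf\, e^w = e^{m+R+\bar{R}}\, e^w$, we obtain
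\[ \Lf = \;:\! \exp \Big( m(\bar{a},a) + a^\dagger \big( R(\bar{a},a) \big)
+ \overline{a^\dagger \big( R(\bar{a},a) \big)} \,\Big) \!: \;. \]

We now come to the choice of scalar product. In~\cite[Section~6.3]{FK}, the space~$\h$ is
introduced with the scalar product~$(.,|\mathscr{T}|\,.)$, where~$\mathscr{T}$ represents the
symplectic form. The proof of~\cite[Theorem~7.11]{FK}, however, applies the conservation law
for~$(.,.)$ to the norm of~$\h$. The two agree if~$|\mathscr{T}|=1$. In general,
\eqref{oneline} shows that for a Fock space formed with any $J$-invariant scalar product~$q$, the
Fock norm is preserved if and only if
\[ m(w) = \tfrac{1}{2}\, q(w,w) - \tfrac{1}{2}\, q \big( P(w), P(w) \big) \:. \]
By Lemma~\ref{lemmainner}~(ii), there is always an inner solution with this outgoing flux, and
with it the above proof applies to~$q$. For a conserving inner solution, on the other hand, the
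statement holds for~$q$ precisely when this expression agrees with~\eqref{flux}.
This is why the theorem is formulated with~$(.,.)$.

\section{The Holomorphic Approximation} \label{secholo}
\subsection{Intermediate Times}
In~\cite[Section~8.1]{FK}, the system at time~$t$ is described by the linearized
solution~$P^t(w)$ which has the same Cauchy data as~$\Pert(w)$ (for the Cauchy problem
see~\cite{linhyp}). We only use that~$P^t(w) = w+O(w^2)$ is a $\Gamma$-valued power series which
equals~$w$ for~$t \leq \tin$ and~$P(w)$ for~$t \geq \tout$, and we take its coefficients to be
smooth in~$t$ as $\h^\R$-valued functions. Set
\beq \label{mt}
m^t(w) = \tfrac{1}{2}\, (w,w) - \tfrac{1}{2}\, \big( P^t(w), P^t(w) \big) \:.
\eeq

\begin{Thm} \label{thmt}
Any conserving inner solution can be modified, by adding an inner solution with compact support
in~$[\tin,\tout] \times N$, so that~$\s\, \mu(\n(w),N^t) = m^t(w)$ for all~$t$.
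The operators~$\Lf^t$ on~$\D$ defined by
\[ \Lf^t\, e^w = e^{\s\, \mu(\n(w),N^t)}\: e^{P^t(w)} \]
then satisfy~$\tr \circ\, \Lf^t = \tr$ for all~$t \in \R$.
\end{Thm}
\begin{proof} By Proposition~\ref{prpflux}, the function~$r(t) = m^t(w)/\s - \mu(\n(w),N^t)$
vanishes outside~$(\tin,\tout)$. We add the inner solution constructed in
Lemma~\ref{lemmainner}~(ii) and repeat the proof of Theorem~\ref{thmmain}.
\end{proof} \noindent
The modification changes the nonlinear surface layer integral by~$\s\, r(t)$ during the
interaction. The quantity conserved at all times is~$\s\, \mu + \frac{1}{2}(P^t,P^t)$.

\subsection{Symmetry of the Hamiltonian}
Fix~$t$. Since~$P^t$ is invertible under composition, there are power series~$X$ and~$c$, with
values in~$\h^\R$ and~$\R$, such that~$\partial_t P^t = X \circ P^t$
and~$\partial_t m^t = c \circ P^t$. Differentiating~\eqref{mt} gives
\beq \label{infinitesimal}
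c(w) + \big( w, X(w) \big) = 0 \:.
\eeq
We distribute the rate~$c$ between ket and bra by choosing any complex series~$\beta$
with~$\beta+\bar{\beta}=c$, for example~$\beta=c/2$. The Hamiltonian
of~\cite[Section~8.2]{FK} is the Wick ordered expression with the symbol
\[ K(w) = i \big( \la z | X(w)_\hol \ra + \beta(w) \big) \:, \qquad \text{that is,} \qquad
\la \Upsilon(z) | H\, \Upsilon(z) \ra_\Fock = K(w)\, e^{\|z\|^2} \:. \]
By Lemma~\ref{lemmauniv}, the last equation defines the matrix elements of~$H$ as a linear
functional on~$\D$, which we also denote by~$H$. Let~$\xi \mapsto \xi^*$ be the antilinear
involution which exchanges bra and ket.

\begin{Corollary} The Hamiltonian is symmetric: $H(\xi^*) = \overline{H(\xi)}$ for
all~$\xi \in \D$.
\end{Corollary}
\begin{proof} Polarizing~\eqref{wz} gives~$2 \re \la z | X_\hol \ra = (w,X)$.
Hence~$2 \im K = (w,X)+c = 0$ by~\eqref{infinitesimal}. It follows that~$H$ is real on the
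products~$w_1 \cdots w_p$ with~$w_j \in \Gamma$. These products span~$\D$ and are fixed by the
involution.
\end{proof} \noindent
Thus~$H$ is a symmetric operator whenever its matrix elements define an operator. We do not
address the existence of self-adjoint extensions.

\appendix
\section{The Conservation Law without Smallness of Inner Solutions} \label{appexact}
In~\cite[Theorem~4.3]{FK}, the conservation law is arranged before the approximation of small
inner solutions is made, and a non-perturbative version is derived in~\cite[Appendix~A]{FK} from
a theorem of Greene and Shiohama~\cite{GS}. We show that the perturbative statement also follows
from~\eqref{nexplicit}, by a monotone rearrangement of the time lines in the manner of
Knothe~\cite{knothe}. Let~$\tilde{\rho} = F_*(f\rho)$ be the measure described by~$\Pert(w)$.
The density of~$A_{\Pert(w)}$ is~$g = k - \tilde{k}$, where
\[ k(x) = f(x) \int_M \L\big(F(x),y\big)\: d\rho(y) \:, \qquad
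\tilde{k}(x) = \int_\F \L(x,y)\: d\tilde{\rho}(y) \:. \]

\begin{Prp} There is a formal diffeomorphism~$\Theta(t,\x) = (\theta(t,\x),\x)$ such that,
if~$\tilde{\rho}$ is parametrized by~$F \circ \Theta$, the nonlinear surface layer integral
vanishes to all orders for every compact set. The signed volume between~$N^t$
and~$\Theta(N^t)$ with respect to~$k\, d\rho$ is~$\s\, \mu(\n,N^t)$, with~$\n$ as
in~\eqref{nexplicit}.
\end{Prp}
\begin{proof} We define~$\theta = t + O(w)$ by
\[ \int_t^{\theta(t,\x)} (k h)(s,\x)\: ds = \s\, (h n^0)(t,\x) \:. \]
Expanding the left side in powers of~$\theta-t$, the linear coefficient is~$kh = \s h + O(w)$.
Hence this equation determines~$\theta$ order by order. Integration over~$N$ gives the statement
on the volume. Differentiation in~$t$ gives
\[ \big( (kh) \circ \Theta \big)\: \partial_t \theta = (k-g)\, h = \tilde{k}\, h \:. \]
The map~$F \circ \Theta$ and the weight~$h^{-1}\, ((fh) \circ \Theta)\, \partial_t \theta$
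describe the same measure~$\tilde{\rho}$, so that~$\tilde{k}$ is unchanged. The function~$k$ is
replaced by~$h^{-1}\, ((kh) \circ \Theta)\, \partial_t \theta = \tilde{k}$. Thus the new density
vanishes, and~\eqref{balance} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{carleman}
T.~Carleman, \emph{Application de la th\'eorie des \'equations int\'egrales lin\'eaires aux
syst\`emes d'\'equations diff\'erentielles non lin\'eaires}, Acta Math. \textbf{59} (1932), 63--87.

\bibitem{linhyp}
C.~Dappiaggi and F.~Finster, \emph{Linearized fields for causal variational principles:
Existence theory and causal structure}, arXiv:1811.10587, Methods Appl. Anal. \textbf{27} (2020),
1--56.

\bibitem{mix}
C.~Dappiaggi, F.~Finster, N.~Kamran, and M.~Reintjes, \emph{Holographic mixing and Fock space
dynamics of causal fermion systems}, arXiv:2410.18045.

\bibitem{DG}
J.~Derezi\'nski and C.~G\'erard, \emph{Mathematics of Quantization and Quantum Fields},
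Cambridge University Press, 2013.

\bibitem{continuum}
F.~Finster, \emph{Causal variational principles on measure spaces}, arXiv:0811.2666,
J. Reine Angew. Math. \textbf{646} (2010), 141--194.

\bibitem{perturb}
F.~Finster, \emph{Perturbation theory for critical points of causal variational principles},
arXiv:1703.05059, Adv. Theor. Math. Phys. \textbf{24} (2020), 563--619.

\bibitem{FK}
F.~Finster and N.~Kamran, \emph{Complex structures on jet spaces and bosonic Fock space dynamics
for causal variational principles}, arXiv:1808.03177, Pure Appl. Math. Q. \textbf{17} (2021),
55--140. Statement numbers refer to the arXiv version dated August 2018 / November 2019.

\bibitem{fermionic}
F.~Finster and N.~Kamran, \emph{Fermionic Fock spaces and quantum states for causal fermion
systems}, arXiv:2101.10793.

\bibitem{intro}
F.~Finster, S.~Kindermann, and J.-H.~Treude, \emph{Causal Fermion Systems: An Introduction to
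Fundamental Structures, Methods and Applications}, arXiv:2411.06450.

\bibitem{noether}
F.~Finster and J.~Kleiner, \emph{Noether-like theorems for causal variational principles},
arXiv:1506.09076, Calc. Var. Partial Differential Equations \textbf{55:35} (2016).

\bibitem{jet}
F.~Finster and J.~Kleiner, \emph{A Hamiltonian formulation of causal variational principles},
arXiv:1612.07192, Calc. Var. Partial Differential Equations \textbf{56:73} (2017).

\bibitem{osi}
F.~Finster and J.~Kleiner, \emph{A class of conserved surface layer integrals for causal
variational principles}, arXiv:1801.08715, Calc. Var. Partial Differential Equations
\textbf{58:38} (2019).

\bibitem{elliptic}
F.~Finster and M.~Lottner, \emph{Elliptic methods for solving the linearized field equations of
causal variational principles}, arXiv:2111.08261.

\bibitem{pmt}
F.~Finster and A.~Platzer, \emph{A positive mass theorem for static causal fermion systems},
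arXiv:1912.12995.

\bibitem{GS}
R.E.~Greene and K.~Shiohama, \emph{Diffeomorphisms and volume-preserving embeddings of noncompact
manifolds}, Trans. Amer. Math. Soc. \textbf{255} (1979), 403--414.

\bibitem{knothe}
H.~Knothe, \emph{Contributions to the theory of convex bodies}, Michigan Math. J. \textbf{4}
(1957), 39--52.

\bibitem{kontsevich}
M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys.
\textbf{66} (2003), 157--216.

\bibitem{kowalski}
K.~Kowalski and W.-H.~Steeb, \emph{Nonlinear Dynamical Systems and Carleman Linearization},
World Scientific, Singapore, 1991.

\end{thebibliography}

\end{document}
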